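# Complete call-by-value axioms for the CPS translation of intuitionistic K, T, K4 and S4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakutani proved that a CPS translation is sound and complete for his call-by-value calculus for intuitionistic K, provided that the body of every box is a value. He left open the axiomatization of his CPS translation of unrestricted terms, and the call-by-value axiomatization of S4. We solve both problems. For K, one additional axiom scheme suffices. We obtain sound, complete and decidable theories for K, T, K4 and S4, with and without structural rules for boxes.

## 1. Introduction

### Known results

Sabry and Felleisen [11] proved that equality in Moggi's computational λ-calculus [8] coincides with βη-equality of continuation-passing style (CPS) translations. Kakutani [4] extended this to the $\to,\Box$ fragment of intuitionistic K, with a call-by-name modal calculus as the target.

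* His main theorem is that a CPS translation preserves and reflects equality on the *restricted* calculus, in which every box body is a value. This restriction excludes even the usual proof term for the axiom K.
* For unrestricted terms he gives a second translation, $[\![-]\!]'$. It preserves his equality but does not reflect it. He states the problem of finding a complete axiomatization for it as open [4, §4].
* For S4, and its fragments T and K4, he gives call-by-name calculi and leaves a call-by-value axiomatization as future work [4, §6].

I know of no later solution to either problem. Related work treats classical K with control operators [5] and normalization for call-by-name modal calculi [12]. For a survey, see [6].

### What is new

We prove that $[\![-]\!]'$ is axiomatized by Kakutani's equations and one further scheme, called (merge). We extend the translation and the completeness theorem to T, K4 and S4, and prove that all four theories have unique normal forms and are decidable (Theorem 1). We also axiomatize the translation when the target has weakening, contraction and exchange for boxes (Theorem 2). On restricted terms our theory is exactly Kakutani's (Proposition 3). The results concern equality; we make no confluence claim for the oriented axioms.

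The proof uses several existing ideas. The notation of Section 4 adapts the canonical form of applicative expressions [7]. Section 5 uses Tait's reducibility method. Section 6 uses normalization by evaluation [1, 3], in a model built from van Laarhoven's Cartesian store comonad [9].

## 2. Definitions and results

Types are $\sigma::=p\mid\sigma\to\sigma\mid\Box\sigma$. Terms are built from typed variables and constants by abstraction, application, and the rule

$$\frac{x_1:\sigma_1,\dots,x_k:\sigma_k\vdash M:\tau\qquad\Gamma\vdash N_i:\Box\sigma_i\quad(1\le i\le k)}{\Gamma\vdash\mathsf{box}[x_1:=N_1,\dots,x_k:=N_k]\,M:\Box\tau}\qquad(k\ge0).$$

The $N_i$ are the *arguments*, whose order matters, and $M$ is the *body*. Substitution acts only on the arguments.

Let $L\in\{\mathrm K,\mathrm T,\mathrm{K4},\mathrm{S4}\}$. The languages T and S4 have constants $\varepsilon:\Box\sigma\to\sigma$. The languages K4 and S4 have constants $\delta:\Box\sigma\to\Box\Box\sigma$. An *atom* $a$ is a variable or a constant other than these.

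All theories are congruences on well-typed terms in context, up to α-conversion. Bound variables are chosen fresh. A theory for $L$ contains only those axiom instances that lie in the language $L$. The letter $\Pi$ denotes a list of bindings $x:=N$, and $\delta\vec N$ denotes $\delta N_1,\dots,\delta N_k$.

### The target

Kakutani's call-by-name theory $\mathsf N_L$ consists of β, η and

$$\begin{array}{ll}
(\mathrm{id}_\Box)&\mathsf{box}[x:=M]\,x=M\\
(\beta_\Box)&\mathsf{box}[\Pi,\ x:=\mathsf{box}[\Pi']N,\ \Pi'']\,M=\mathsf{box}[\Pi,\Pi',\Pi'']\,(M[N/x])\\
(\varepsilon)&\varepsilon(\mathsf{box}[\vec x:=\vec N]M)=M[\varepsilon\vec N/\vec x]\\
(\delta)&\delta(\mathsf{box}[\vec x:=\vec N]M)=\mathsf{box}[\vec y:=\delta\vec N]\,(\mathsf{box}[\vec x:=\vec y]M)\\
(\delta\delta)&\delta(\delta N)=\mathsf{box}[x:=\delta N]\,(\delta x)\\
(\varepsilon\delta)&\varepsilon(\delta N)=N\\
(\delta\varepsilon)&\mathsf{box}[x:=\delta N]\,(\varepsilon x)=N.
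\end{array}$$

### The source

Values $U,V,W$ and simple evaluation contexts $C$ are

$$V::=a\mid\varepsilon\mid\delta\mid\delta V\mid\lambda x.M\mid\mathsf{box}[\Phi]M,\qquad C::=-\,M\mid V-\mid\mathsf{box}[\Phi,\ x:=-,\ \Pi]M.$$

Here $\Phi$, and below $\Psi$, denotes a list of bindings whose arguments are values. Box bodies are arbitrary. Write $\mathsf{let}\ x\leftarrow N\ \mathsf{in}\ M$ for $(\lambda x.M)N$. A let with several bindings is nested from left to right.

Kakutani's call-by-value axioms are

$$\begin{array}{ll}
(\mathrm{id})&(\mathsf{let}\ x\leftarrow M\ \mathsf{in}\ x)=M\\
(\beta_v)&(\mathsf{let}\ x\leftarrow V\ \mathsf{in}\ M)=M[V/x]\\
(\eta_v)&\lambda x.Vx=V\qquad(x\text{ not free in }V)\\
(\mathrm{lift})&C[\mathsf{let}\ x\leftarrow N\ \mathsf{in}\ M]=\mathsf{let}\ x\leftarrow N\ \mathsf{in}\ C[M]\\
(\mathrm{id}_\Box)&\mathsf{box}[x:=M]\,x=M\\
(\beta^v_\Box)&\mathsf{box}[\Phi,\ x:=\mathsf{box}[\Pi]V,\ \Pi']\,M=\mathsf{box}[\Phi,\Pi,\Pi']\,(M[V/x]).
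\end{array}$$

His two other rules, flat and $\beta_\Omega$, are instances of $E[M]=\mathsf{let}\ x\leftarrow M\ \mathsf{in}\ E[x]$, where $E$ is a composite of contexts $C$. That equation follows from (id) and (lift). Associativity of let is an instance of (lift).

**The theory $\mathsf V_L$** consists of these axioms and the following ones. The first is

$$(\mathrm{merge})\qquad\mathsf{box}[\Phi,\ x:=\mathsf{box}[\Psi]N,\ \vec z:=\delta\vec U]\,M\;=\;\mathsf{box}[\Phi,\Psi,\ \vec z:=\delta\vec U]\,(\mathsf{let}\ x\leftarrow N\ \mathsf{in}\ M).$$

The list $\vec z$ may be empty, and it must be empty in K and T. The second is

$$(\varepsilon_v)\qquad\varepsilon(\mathsf{box}[\vec x:=\vec V]M)=\mathsf{let}\ \vec x\leftarrow\varepsilon\vec V\ \mathsf{in}\ M.$$

Finally, we include $(\delta)$, $(\delta\delta)$, $(\varepsilon\delta)$ and $(\delta\varepsilon)$, with $N$ and $\vec N$ restricted to values.

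Thus $\mathsf V_{\mathrm K}$ is Kakutani's theory plus the rule that a box in the *last* argument position may be merged, whatever its body.

### The translation

Fix a base type $R$ and put $T\sigma=(\sigma\to R)\to R$. In the target, write

$$\mathsf{ret}\,A=\lambda k.kA,\qquad(\mathsf{do}\ x\leftarrow A;\ A')=\lambda k.A(\lambda x.A'k).$$

The three monad laws hold by βη. Translate types by

$$\bar p=p,\qquad\overline{\sigma\to\tau}=(\bar\tau\to R)\to\bar\sigma\to R,\qquad\overline{\Box\sigma}=\Box T\bar\sigma.$$

Each atom $a:\sigma$ has its own target atom $a:\bar\sigma$. A term $M:\tau$ translates to $[\![M]\!]:T\bar\tau$ as follows:

$$\begin{aligned}
[\![a]\!]&=\mathsf{ret}\,a\\
[\![\lambda x.M]\!]&=\mathsf{ret}(\lambda k.\lambda x.[\![M]\!]k)\\
[\![MN]\!]&=\mathsf{do}\ f\leftarrow[\![M]\!];\ x\leftarrow[\![N]\!];\ \lambda k.fkx\\
[\![\mathsf{box}[\vec x:=\vec N]M]\!]&=\mathsf{do}\ \vec y\leftarrow[\![\vec N]\!];\ \mathsf{ret}\big(\mathsf{box}[\vec z:=\vec y]\,(\mathsf{do}\ \vec x\leftarrow\vec z;\ [\![M]\!])\big)\\
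[\![\varepsilon]\!]&=\mathsf{ret}(\lambda k.\lambda x.\varepsilon xk)\\
[\![\delta]\!]&=\mathsf{ret}(\lambda k.\lambda x.k(\hat\delta x)),\qquad\text{where }\hat\delta A=\mathsf{box}[y:=\delta A]\,(\mathsf{ret}\,y).
\end{aligned}$$

Up to βη, the first four clauses are Kakutani's $[\![-]\!]'$.

### Results

**Theorem 1.** Let $\Gamma\vdash M,N:\tau$ be $L$-terms. The following are equivalent:

1. $\mathsf V_L\vdash M=N$;
2. $\mathsf N_L\vdash[\![M]\!]=[\![N]\!]$;
3. $\mathsf N_{\mathrm{S4}}\vdash[\![M]\!]=[\![N]\!]$.

Every $L$-term is equal in $\mathsf V_L$ to exactly one $L$-normal form, as defined in Section 5. The theory $\mathsf V_L$ is decidable, and $\mathsf V_{\mathrm{S4}}$ is conservative over it.

Let $\mathsf N^s_L$ extend $\mathsf N_L$ by weakening, contraction and exchange:

$$\begin{aligned}
\mathsf{box}[\Pi,x:=N,\Pi']M&=\mathsf{box}[\Pi,\Pi']M\qquad(x\text{ not free in }M),\\
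\mathsf{box}[\Pi,x:=N,y:=N,\Pi']M&=\mathsf{box}[\Pi,x:=N,\Pi']\,(M[x/y]),\\
\mathsf{box}[\Pi,x:=N,y:=P,\Pi']M&=\mathsf{box}[\Pi,y:=P,x:=N,\Pi']M.
\end{aligned}$$

These are Kakutani's "strongness" and "symmetricity" conditions, under which he relates his S4 calculus to that of Pfenning and Davies [10]. Let $\mathsf V^s_L$ extend $\mathsf V_L$ by those instances in which all arguments are values and $N$ has the form $\delta V$. For K and T, this adds nothing.

**Theorem 2.** For $L$-terms $\Gamma\vdash M,N:\tau$, we have $\mathsf V^s_L\vdash M=N$ if and only if $\mathsf N^s_L\vdash[\![M]\!]=[\![N]\!]$. The theory $\mathsf V_L^s$ is decidable.

**Proposition 3.** Let $L=\mathrm K$.

(a) On restricted terms, $\mathsf V_{\mathrm K}$ coincides with the equality of Kakutani's restricted calculus.

(b) Adding to Kakutani's axioms only the instances of (merge) with $\Phi$ empty does not give a complete theory. In particular, it is not enough to add the equation by which he shows incompleteness in [4, §4].

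(c) Erase $\Box$ from the target by replacing each $\mathsf{box}[\vec x:=\vec A]A'$ with $A'[\vec A/\vec x]$. Then $\mathsf V_{\mathrm K}\vdash M=N$ if and only if the erasures of $[\![M]\!]$ and $[\![N]\!]$ are βη-equal simply typed terms.

## 3. Soundness

**Lemma 4.** If $\mathsf V_L\vdash M=N$, then $\mathsf N_L\vdash[\![M]\!]=[\![N]\!]$. The same holds for $\mathsf V^s_L$ and $\mathsf N^s_L$.

*Proof.* The translation is compositional, so it suffices to check the axioms.

Every value satisfies $[\![V]\!]=\mathsf{ret}\,\bar V$. For atoms, $\varepsilon$, $\delta$ and abstractions, $\bar V$ is read off the definition. In the other cases,

$$\overline{\delta V}=\hat\delta\bar V,\qquad\overline{\mathsf{box}[\vec x:=\vec V]M}=\mathsf{box}[x_1':=\bar V_1,\dots,x_k':=\bar V_k]\,(\mathsf{do}\ \vec x\leftarrow\vec x';\ [\![M]\!]).$$

The definition and the monad laws then give

$$[\![M[V/x]]\!]=[\![M]\!][\bar V/x],\qquad[\![VW]\!]=\lambda k.\bar Vk\bar W,\qquad[\![\varepsilon V]\!]=\varepsilon\bar V,$$

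$$[\![\mathsf{let}\ x\leftarrow N\ \mathsf{in}\ M]\!]=\mathsf{do}\ x\leftarrow[\![N]\!];[\![M]\!],\qquad[\![C[N]]\!]=\mathsf{do}\ x\leftarrow[\![N]\!];[\![C[x]]\!].$$

These identities validate (id), $(\beta_v)$, $(\eta_v)$ and (lift). With the target's $(\mathrm{id}_\Box)$, they validate $(\mathrm{id}_\Box)$. The last identity also reduces $(\beta^v_\Box)$ to the case in which all arguments are values.

By $(\beta_\Box)$ and the unit law, we have the following rule.

> $(*)$ In the translation of a box value, a binding $x:=\delta V$ may be translated as $x:=\delta\bar V$, with no do-binding for $x$.

Now consider $\mathsf{box}[\vec w:=\vec W,\ x:=\mathsf{box}[\vec y:=\vec V]N,\ \vec z:=\vec U]M$. By $(\beta_\Box)$, its value translation is a box on the translations of $\vec W,\vec V,\vec U$, with body

$$\mathsf{do}\ \vec w\leftarrow\vec w';\ \vec y\leftarrow\vec y';\ x\leftarrow[\![N]\!];\ \vec z\leftarrow\vec z';\ [\![M]\!].\tag{1}$$

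If $N$ is a value, the binding of $x$ is a substitution, which gives $(\beta^v_\Box)$. If each $U_j$ has the form $\delta U_j'$, then $(*)$ removes the bindings of $\vec z$, which gives (merge).

Axiom $(\varepsilon_v)$ follows from $(\varepsilon)$. Next, $(\delta)$ and $(\beta_\Box)$ give

$$\hat\delta(\mathsf{box}[\vec z:=\vec A]A')=\mathsf{box}[\vec y:=\delta\vec A]\,\big(\mathsf{ret}(\mathsf{box}[\vec z:=\vec y]A')\big).$$

With $(*)$, this validates the source axiom $(\delta)$. It also gives

$$\hat\delta\hat\delta\bar V=\mathsf{box}[y:=\delta(\delta\bar V)]\,\big(\mathsf{ret}(\mathsf{box}[z:=y](\mathsf{ret}\,z))\big)=\mathsf{box}[x:=\delta\bar V]\,(\mathsf{ret}(\hat\delta x)),$$

which validates $(\delta\delta)$. For $(\varepsilon\delta)$, we have $\varepsilon(\hat\delta\bar V)=\mathsf{ret}(\varepsilon(\delta\bar V))=\mathsf{ret}\,\bar V$. Finally, $(*)$ turns $(\delta\varepsilon)$ and the three structural axioms into instances of the corresponding target axioms. ∎

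## 4. Blocks

In this section and the next, equality means equality in $\mathsf V_L$.

Formula (1) shows that nested boxes interleave two kinds of action: running an argument and performing a local computation. We introduce a notation for such interleavings.

A *frame* $B$ over $\Gamma$ is a list of entries binding distinct fresh variables. There are two kinds of entry:

* an *import* $x\Leftarrow V$, where $x:\sigma$ and $\Gamma\vdash V:\Box\sigma$;
* a *statement* $x\leftarrow N$, where $N$ has the type of $x$ and its free variables are bound earlier in $B$.

Let $|B|$ be the context of variables bound by $B$. Put $U\circledast V=\mathsf{box}[f:=U,x:=V]\,(fx)$, associating to the left. For $|B|\vdash M:\tau$, define the *block* $\{B;M\}$, a value of type $\Box\tau$ over $\Gamma$, by

$$\begin{aligned}
\{\ ;M\}&=\mathsf{box}[\,]M,\\
\{B,x\leftarrow N;\ M\}&=\{B;\ \mathsf{let}\ x\leftarrow N\ \mathsf{in}\ M\},\\
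\{B,x\Leftarrow V;\ M\}&=\{B;\ \lambda x.M\}\circledast V.
\end{aligned}$$

**Lemma 5.** The following equations hold whenever their left sides are well-typed $L$-terms.

(a) $\mathsf{box}[\vec x:=\vec V]M=\{\vec x\Leftarrow\vec V;\ M\}$.

(b) $\{B,x\leftarrow W,B';\ M\}=\{B,B'[W/x];\ M[W/x]\}$.

(c) $\mathsf{box}[x:=\{B;N\},\ \vec z:=\vec V]M=\{B,\ x\leftarrow N,\ \vec z\Leftarrow\vec V;\ M\}$.

(d) $\{B,\ x\Leftarrow\{B_1;N\},\ B';\ M\}=\{B,B_1,\ x\leftarrow N,\ B';\ M\}$.

(e) $\{B,\ x\leftarrow N,\ y\Leftarrow\delta V,\ B';\ M\}=\{B,\ y\Leftarrow\delta V,\ x\leftarrow N,\ B';\ M\}$.

(f) $\varepsilon\{B;M\}=\mathsf{let}\ B^\varepsilon\ \mathsf{in}\ M$, where $B^\varepsilon$ replaces each $x\Leftarrow V$ by $x\leftarrow\varepsilon V$.

(g) $\delta\{B;M\}=\mathsf{box}[\vec y:=\delta\vec V]\,\{B^{\vec y};M\}$, where $\vec V$ lists the values imported by $B$, and $B^{\vec y}$ imports $\vec y$ in their place.

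*Proof.* By definition, $\{B,B';M\}$ is $\{B;M'\}\circledast V_1\circledast\dots\circledast V_k$. Here the $V_i$ are the values imported by $B'$, and $M'$ is $M$ prefixed by one let or λ for each entry of $B'$. Hence (b) is an application of $(\beta_v)$, and in (d) and (e) we may assume that $B'$ is empty.

**(a)** By $(\beta^v_\Box)$ and $(\beta_v)$,

$$\mathsf{box}[\Phi,y:=V]M=(\mathsf{box}[\Phi]\,(\lambda y.M))\circledast V.\tag{2}$$

Iterating (2) gives (a).

**(c)** For fixed $B$, equation (2) reduces the claim to the case of empty $\vec z$. We induct on the length of $B$, for all $N$ and $M$.

For empty $B$, the claim is (merge). If $B$ ends in a statement, use the induction hypothesis and associativity of let. If $B=(B_0,y\Leftarrow V)$, then

$$\begin{aligned}
\mathsf{box}[x:=\{B;N\}]M&=\mathsf{box}[f:=\{B_0;\lambda y.N\},\ y:=V]\,(\mathsf{let}\ x\leftarrow fy\ \mathsf{in}\ M)&&\text{(merge)}\\
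&=\{B_0,\ f\leftarrow\lambda y.N,\ y\Leftarrow V,\ x\leftarrow fy;\ M\}&&\text{(induction)}\\
&=\{B,\ x\leftarrow N;\ M\}&&\text{(b), }(\beta_v).
\end{aligned}$$

**(d)** Applying (merge), and then (c), (b) and $(\beta_v)$, gives

$$\begin{aligned}
\{B,\ x\Leftarrow\mathsf{box}[\vec y:=\vec V]N;\ M\}&=\mathsf{box}[f:=\{B;\lambda x.M\},\ \vec y:=\vec V]\,(\mathsf{let}\ x\leftarrow N\ \mathsf{in}\ fx)\\
&=\{B,\ \vec y\Leftarrow\vec V,\ x\leftarrow N;\ M\}.
\end{aligned}\tag{3}$$

Now induct on the length of $B_1$. The empty case is an instance of (3). If $B_1$ ends in a statement, use the induction hypothesis and associativity of let. If $B_1=(B_0,y\Leftarrow V)$, then (3) and the induction hypothesis give

$$\begin{aligned}
\{B,\ x\Leftarrow\{B_1;N\};\ M\}&=\{B,\ g\Leftarrow\{B_0;\lambda y.N\},\ y\Leftarrow V,\ x\leftarrow gy;\ M\}\\
&=\{B,B_0,\ g\leftarrow\lambda y.N,\ y\Leftarrow V,\ x\leftarrow gy;\ M\}.
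\end{aligned}$$

Conclude by (b) and $(\beta_v)$.

**(e)** Let $I=\lambda w^p.w$, and let $u$ be a fresh variable of the type of $I$. Put $P=(\mathsf{let}\ x\leftarrow N\ \mathsf{in}\ \lambda y.M)$ and $Q=\{B;\lambda u.P\}$. By (c), (b) and $(\beta_v)$, we have $\{B;P\}=\mathsf{box}[t:=Q]\,(tI)$. The left side of (e) is therefore

$$\begin{aligned}
\{B;P\}\circledast\delta V&=\mathsf{box}[f:=\mathsf{box}[t:=Q](tI),\ y:=\delta V]\,(fy)\\
&=\mathsf{box}[t:=Q,\ y:=\delta V]\,(\mathsf{let}\ f\leftarrow tI\ \mathsf{in}\ fy)&&\text{(merge)}\\
&=\{B,\ y\Leftarrow\delta V;\ \mathsf{let}\ f\leftarrow P\ \mathsf{in}\ fy\}&&\text{(c), (b), }(\beta_v)\\
&=\{B,\ y\Leftarrow\delta V,\ x\leftarrow N;\ M\}&&\text{(lift), }(\beta_v).
\end{aligned}$$

**(f), (g)** Induct on the length of $B$. The empty cases are $(\varepsilon_v)$ and $(\delta)$. A final statement is absorbed into $M$. For a final import $x\Leftarrow V$, the block is $U\circledast V$ with $U=\{B_0;\lambda x.M\}$, and the axioms give

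$$\varepsilon(U\circledast V)=\mathsf{let}\ f\leftarrow\varepsilon U,\ x\leftarrow\varepsilon V\ \mathsf{in}\ fx,\qquad\delta(U\circledast V)=\mathsf{box}[u:=\delta U,\ y:=\delta V]\,(u\circledast y).$$

Apply the induction hypothesis to $\varepsilon U$ or $\delta U$. For (f), finish by (lift) and $(\beta_v)$. For (g), finish by $(\beta^v_\Box)$, which applies because blocks are values. ∎

## 5. Existence of normal forms

The *$L$-normal* terms $n$ and values $v$ are

$$n::=\mathsf{let}\ S\ \mathsf{in}\ v,\qquad v::=a\ \text{(at base types only)}\ \mid\ \lambda x.n\ \mid\ \{B;v\}.$$

Here $S$ is a possibly empty list of normal statements, and $B$ is a normal frame. These are defined as follows.

* A *normal statement* is $x\leftarrow a\,v$ or $x\leftarrow\varepsilon a$.
* A frame is *prenormal* if its statements are normal and each import is either *plain*, $x\Leftarrow a$, or a *δ-import*, $x\Leftarrow\delta a$. When $L=\mathrm{S4}$, plain imports are forbidden.
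* A prenormal frame is *normal* if no statement is immediately followed by a δ-import.

As always, $\varepsilon$ and $\delta$ occur only if $L$ has them. We regard normal forms as trees of this grammar, up to α-conversion.

**Lemma 6.** Every $L$-term is equal to an $L$-normal term.

*Proof.* A *renaming* $\theta:\Gamma\to\Delta$ sends each variable of $\Gamma$ to an atom of the same type over $\Delta$. It need not be injective. Normal forms are closed under renaming.

By induction on types, define sets $\mathcal V_\sigma(\Gamma)$ of values and $\mathcal C_\sigma(\Gamma)$ of terms, all of type $\sigma$ over $\Gamma$.

* $\mathcal V_p(\Gamma)$ consists of the atoms of type $p$.
* $V\in\mathcal V_{\sigma\to\tau}(\Gamma)$ if $(V\theta)W\in\mathcal C_\tau(\Delta)$ for all $\theta:\Gamma\to\Delta$ and all $W\in\mathcal V_\sigma(\Delta)$.
* $V\in\mathcal V_{\Box\tau}(\Gamma)$ if $V=\{B;W\}$ for some prenormal $B$ and some $W\in\mathcal V_\tau(|B|)$.
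* $M\in\mathcal C_\tau(\Gamma)$ if $M=\mathsf{let}\ S\ \mathsf{in}\ W$ for some list $S$ of normal statements and some $W\in\mathcal V_\tau(\Gamma,|S|)$.

Both families are closed under renaming, and hence under enlarging the context. For the third clause, note that a renaming acts only on the imports. The family $\mathcal C$ contains $\mathcal V$, and is closed under equality and under prefixing normal statements.

**Step 1.** *Every atom lies in $\mathcal V$. Every member of $\mathcal V$ equals a normal value, and so every member of $\mathcal C$ equals a normal term.*

We induct on the type. Base types are immediate.

At $\sigma\to\tau$, let $a$ be an atom and $W\in\mathcal V_\sigma$. Then $W$ equals a normal value $v$, so $(a\theta)W=(\mathsf{let}\ x\leftarrow(a\theta)v\ \mathsf{in}\ x)\in\mathcal C_\tau$. For the second claim, let $V\in\mathcal V_{\sigma\to\tau}$ and let $x$ be fresh. Then $Vx\in\mathcal C_\tau$ equals a normal term $n$, so $V=\lambda x.n$.

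At $\Box\tau$, we have $a=\{x\Leftarrow a;\ x\}$ by $(\mathrm{id}_\Box)$ and Lemma 5(a). In S4 we use instead $a=\{z\Leftarrow\delta a,\ x\leftarrow\varepsilon z;\ x\}$, which follows from $(\delta\varepsilon)$, Lemma 5(a) and (id). For the second claim, given $\{B;W\}$, replace $W$ by a normal value. Then move δ-imports leftwards past statements, by Lemma 5(e), until the frame is normal.

**Step 2.** *If $\Gamma\vdash M:\tau$ and the substitution $\gamma$ sends each $x:\sigma$ of $\Gamma$ into $\mathcal V_\sigma(\Delta)$, then $M\gamma\in\mathcal C_\tau(\Delta)$.*

We induct on $M$.

*Atoms.* Use the assumption on $\gamma$ or Step 1.

*Abstraction.* By $(\beta_v)$, $((\lambda x.M)\gamma\theta)W=M[\gamma\theta,W/x]$. This lies in $\mathcal C$ by the induction hypothesis, so $(\lambda x.M)\gamma\in\mathcal V$.

*Application.* By the induction hypothesis and (lift), the term equals $\mathsf{let}\ S\ \mathsf{in}\ VW$, with $S$ normal and $V,W\in\mathcal V$. By definition, $VW\in\mathcal C$.

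*Box.* In the same way, the term equals $\mathsf{let}\ S\ \mathsf{in}\ \mathsf{box}[\vec x:=\vec V]M$, with each $V_i\in\mathcal V$. Write $V_i=\{B_i;W_i\}$ as in the definition of $\mathcal V$, with disjoint bound variables. Lemma 5(a), (d) and (b) give

$$\mathsf{box}[\vec x:=\vec V]M=\{B_1,\dots,B_k;\ M[\vec W/\vec x]\}.$$

Apply the induction hypothesis to the body $M$, over the context $|B_1,\dots,B_k|$. It gives $M[\vec W/\vec x]=\mathsf{let}\ S'\ \mathsf{in}\ W$, with $S'$ normal and $W\in\mathcal V$. So the box equals $\{B_1,\dots,B_k,S';\ W\}$ and lies in $\mathcal V$.

*The constant $\varepsilon$.* Let $V=\{B;W\}$ as in the definition of $\mathcal V_{\Box\tau}$. By Lemma 5(f), $\varepsilon V=\mathsf{let}\ B^\varepsilon\ \mathsf{in}\ W$. A plain import becomes a normal statement. A δ-import becomes $x\leftarrow\varepsilon(\delta a)$, which $(\varepsilon\delta)$ and $(\beta_v)$ eliminate by renaming $x$ to $a$. Thus $\varepsilon V\in\mathcal C_\tau$.

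*The constant $\delta$.* Take $V$ as in the previous case, and let $\vec a$ list the atoms in the imports of $B$. Apply Lemma 5(g). Each δ-import produces an argument $\delta(\delta a_i)$. Rewrite it as $\mathsf{box}[y:=\delta a_i]\,(\delta y)$ and apply $(\beta^v_\Box)$, using that $\delta y$ is a value. With Lemma 5(a), this gives

$$\delta V=\{\vec y\Leftarrow\delta\vec a;\ \{B';W\}\},$$

where $B'$ is $B$ with the atom of its $i$th import replaced by $y_i$. The inner block lies in $\mathcal V_{\Box\tau}(\vec y)$, so $\delta V\in\mathcal V_{\Box\Box\tau}$.

This completes Step 2. By Step 1, we may take $\gamma$ to be the identity, and the lemma follows. ∎

## 6. Uniqueness of normal forms, and Theorem 1

### Reduction to S4

In $\mathsf V_{\mathrm{S4}}$, axiom $(\delta\varepsilon)$ and Lemma 5(a), (d) give

$$\{B,\ x\Leftarrow a,\ B';\ M\}=\{B,\ z\Leftarrow\delta a,\ x\leftarrow\varepsilon z,\ B';\ M\}\qquad(z\text{ fresh}).\tag{4}$$

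Given an $L$-normal form $n$, define $n^\sharp$ as follows. In every frame, expand each plain import by (4). Then move all imports to the front of the frame, keeping their order.

**Lemma 7.** The term $n^\sharp$ is S4-normal, and $\mathsf V_{\mathrm{S4}}\vdash n=n^\sharp$. For each fixed $L$, the map $n\mapsto n^\sharp$ is injective.

*Proof.* Normality is clear, and the equality follows from (4) and Lemma 5(e). For injectivity, we recover each frame from its image.

For S4, the map is the identity.

For K and T, all original imports are plain. They correspond to the entries $x\leftarrow\varepsilon z$ in which $z$ is imported by the same frame. No original statement has this form, because these variables $z$ are fresh.

For K4, the original contains no $\varepsilon$. So the entries $x\leftarrow\varepsilon z$ identify the plain imports and their positions among the statements. The order of all imports is preserved. By normality, a δ-import either begins the frame or immediately follows the previous import. Its position is therefore determined too. ∎

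In an S4-normal frame, all imports come first. Using Lemma 5(a), we now write the S4-normal block $\{\vec z\Leftarrow\delta\vec a,S;\ v\}$ as $\mathsf{box}[\vec z:=\delta\vec a]\,n$, where $n$ is $\mathsf{let}\ S\ \mathsf{in}\ v$. This is the shape of Bierman and de Paiva's box [2]. Written this way, an S4-normal form is determined by its underlying term.

### A model of the target

Let $\mathbb A$ be the set of source atoms. Let $\mathcal R$ be the set of functions from contexts, regarded as lists, to raw source expressions. Raw expressions need not be well typed.

Interpret every base type, including $R$, as $\mathcal R$. Interpret function types as full function spaces, and put

$$\Box X=\{(\vec a,f)\ :\ k\ge0,\ \vec a\in\mathbb A^k,\ f:\mathbb A^k\to X\}.$$

Suppose the arguments of a box denote $(\vec a_1,f_1),\dots,(\vec a_j,f_j)$, and its body denotes the function $F$ of its bound variables. Then the box denotes $(\vec a,G)$, where $\vec a$ is the concatenation $\vec a_1\cdots\vec a_j$ and

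$$G(\vec b_1\cdots\vec b_j)=F(f_1(\vec b_1),\dots,f_j(\vec b_j)).$$

Here $\vec b_i$ has the length of $\vec a_i$. Finally, put

$$\varepsilon(\vec a,f)=f(\vec a),\qquad\delta(\vec a,f)=(\vec a,\ \vec b\mapsto(\vec b,f)).$$

This is a model of $\mathsf N_{\mathrm{S4}}$:

* β, η, $(\mathrm{id}_\Box)$, $(\varepsilon\delta)$ and $(\delta\varepsilon)$ are immediate.
* $(\beta_\Box)$ follows from associativity of concatenation.
* Both sides of $(\varepsilon)$ denote $G(\vec a)$.
* Both sides of $(\delta)$ denote $(\vec a,\ \vec b\mapsto(\vec b,G))$.
* On $(\vec a,f)$, both sides of $(\delta\delta)$ give $(\vec a,\ \vec b\mapsto(\vec b,\ \vec c\mapsto(\vec c,f)))$.

### Reading normal forms back

Let $D_\sigma$ be the interpretation of $\bar\sigma$. Fix an enumeration of the variables of each type. In the following definitions, $x$ is the first variable of the required type that is not in $\Gamma$.

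For $r\in\mathcal R$, define $\mathrm{call}_\tau(r):(D_\tau\to\mathcal R)\to\mathcal R$ by

$$\mathrm{call}_\tau(r)(k)(\Gamma)=\mathsf{let}\ x\leftarrow r(\Gamma)\ \mathsf{in}\ k({\uparrow_\tau}x)(\Gamma,x).$$

Simultaneously, define ${\uparrow_\sigma}:\mathbb A\to D_\sigma$ and ${\downarrow_\sigma}:D_\sigma\to\mathcal R$ by induction on $\sigma$:

$$\begin{aligned}
{\uparrow_p}a&=(\Gamma\mapsto a),\\
{\downarrow_p}(d)&=d,\\
({\uparrow_{\sigma\to\tau}}a)(k)(d)&=\mathrm{call}_\tau\big(\Gamma\mapsto a\,({\downarrow_\sigma}(d)(\Gamma))\big)(k),\\
{\downarrow_{\sigma\to\tau}}(d)(\Gamma)&=\lambda x.\ d({\downarrow_\tau})({\uparrow_\sigma}x)(\Gamma,x),\\
{\uparrow_{\Box\tau}}a&=\big(a,\ b\mapsto\mathrm{call}_\tau(\Gamma\mapsto\varepsilon b)\big),\\
{\downarrow_{\Box\tau}}(\vec a,f)(\Gamma)&=\mathsf{box}[\vec z:=\delta\vec a]\ \big(f(\vec z)({\downarrow_\tau})(\vec z)\big).
\end{aligned}$$

In the last line, $z_i$ is the first variable of the type of $a_i$ that differs from $z_1,\dots,z_{i-1}$. The second component of ${\uparrow_{\Box\tau}}a$ does not depend on $a$. Hence

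$$\delta({\uparrow}a)=(a,\ b\mapsto{\uparrow}b).\tag{5}$$

Let $\rho$ interpret each atom $a:\sigma$ as ${\uparrow_\sigma}a$. Write $\|M\|$ and $|V|$ for the denotations of $[\![M]\!]$ and $\bar V$ under $\rho$.

**Lemma 8.** Let $n$ be an S4-normal term and $v$ an S4-normal value, of type $\tau$ over $\Gamma$. Up to α-conversion,

$$\|n\|({\downarrow_\tau})(\Gamma)\ \text{ is }\ n,\qquad\text{and}\qquad{\downarrow_\tau}(|v|)(\Gamma)\ \text{ is }\ v.$$

*Proof.* Use simultaneous induction on size. At each binder, first α-convert so that the bound variables are those chosen by the definitions above.

If $n$ is a value $v$, then $\|v\|(\downarrow)={\downarrow}(|v|)$, so the first claim follows from the second. Atoms of base type are immediate.

For an abstraction,

$${\downarrow}(|\lambda x.n|)(\Gamma)=\lambda x.\ \|n\|(\downarrow)(\Gamma,x),$$

and the induction hypothesis applies.

Consider $\mathsf{let}\ x\leftarrow r\ \mathsf{in}\ n$, where $r$ is $av$ or $\varepsilon a$. The definitions give

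$$\|av\|=\mathrm{call}\big(\Delta\mapsto a\,({\downarrow}(|v|)(\Delta))\big),\qquad\|\varepsilon a\|=\mathrm{call}(\Delta\mapsto\varepsilon a).$$

Using the induction hypothesis for $v$ in the first case, the term is read back as $\mathsf{let}\ x\leftarrow r\ \mathsf{in}\ \|n\|(\downarrow)(\Gamma,x)$. Now apply the induction hypothesis to $n$.

Finally, consider $\mathsf{box}[\vec z:=\delta\vec a]\,n$. By $(*)$, its value translation equals $\mathsf{box}[\vec z:=\delta\vec a]\,[\![n]\!]$. By (5), this denotes $(\vec a,f)$, where $f(\vec b)$ is the denotation of $[\![n]\!]$ with each $z_i$ interpreted as ${\uparrow}b_i$. In particular, $f(\vec z)=\|n\|$. Apply the induction hypothesis to $n$ over the context $\vec z$. ∎

### Proof of Theorem 1

Lemma 4 gives (1)⇒(2), and (2)⇒(3) is trivial.

Assume (3). Let $m$ and $n$ be any $L$-normal forms equal to $M$ and $N$; they exist by Lemma 6. By Lemmas 4 and 7, $\mathsf N_{\mathrm{S4}}\vdash[\![m^\sharp]\!]=[\![n^\sharp]\!]$. Hence $\|m^\sharp\|=\|n^\sharp\|$. By Lemma 8, $m^\sharp$ and $n^\sharp$ coincide. By Lemma 7, so do $m$ and $n$. This proves (1).

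Taking $N$ to be $M$ in this argument proves uniqueness of normal forms. To decide equality, enumerate derivations until normal forms of both terms are found, and compare them. Finally, an equation of $\mathsf V_{\mathrm{S4}}$ between $L$-terms gives (3) by Lemma 4, and hence (1). This proves conservativity. ∎

*Remark.* The restriction on the position of the inner box in (merge) is necessary. Let $c:p\to p$ and $d:p$ be constants, and let $a:\Box p$. Unrestricted merging would identify the distinct K-normal forms $\{x\leftarrow cd,\ z\Leftarrow a;\ z\}$ and $\{z\Leftarrow a,\ x\leftarrow cd;\ z\}$.

## 7. Structural rules: proof of Theorem 2

Soundness is part of Lemma 4. We prove completeness in four steps.

**Step 1: structural rules in frames.** In $\mathsf V^s_L$, one may:

* insert an unused import $x\Leftarrow\delta V$ anywhere in a frame;
* contract two adjacent imports of the same $\delta V$;
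* exchange an import of $\delta V$ with any adjacent import.

As in Lemma 5, we may assume that the imports concerned end the frame. Take $u$ and $I$ as in the proof of Lemma 5(e). Lemma 5(c), (b) and $(\beta_v)$ give

$$\{B,\ \vec z\Leftarrow\vec V;\ M\}=\mathsf{box}[t:=\{B;\lambda u.\lambda\vec w.M\},\ \vec z:=\vec V]\,(t\,I\,\vec w),$$

where $\vec w$ lists those $z_i$ that are free in $M$. Apply the structural axiom to the right side, and convert back by the same equations.

**Step 2: saturation.** Let $m$ and $n$ be $L$-normal forms of $M$ and $N$. Fix a finite list $\vec c$ of distinct constants of box type that contains all such constants in $m$ and $n$. For a context list $\Delta$, let $\Delta^\Box$ be $\vec c$ followed by the variables of box type in $\Delta$.

Each position in a normal form has a context list. This list starts as $\Gamma$, is extended on the right at each binder, and restarts from the empty list inside a block.

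For K4 and S4, call a normal form *saturated* if every block, occurring at a context $\Delta$, begins with the imports $\vec z\Leftarrow\delta(\Delta^\Box)$ and has no other δ-import. Write $z_a$ for the variable that imports $\delta a$. For K and T, call every normal form saturated.

We can make $m$ and $n$ saturated in $\mathsf V^s_L$. At an outermost block, insert the required imports at the front. Move each old δ-import $x\Leftarrow\delta a$ leftwards, by exchange and Lemma 5(e), and contract it with $z_a\Leftarrow\delta a$. This only renames variables in the rest of the block. Then process the blocks nested inside. The procedure terminates, since the number of blocks does not change.

**Step 3: reduction to S4.** For a saturated $L$-normal form $n$, define a saturated S4-normal form $n^\flat$, working from the outside in. If $L$ is K or T, prefix each frame with $\vec z\Leftarrow\delta(\Delta^\Box)$, where $\Delta$ is its context in the term being constructed. In all cases, replace each plain import $x\Leftarrow a$ by $x\leftarrow\varepsilon z_a$.

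Equation (4), Lemma 5(e) and Step 1 give $\mathsf V^s_{\mathrm{S4}}\vdash n=n^\flat$.

For fixed $L$, this map is injective. For S4, it is the identity. Otherwise, the entries $x\leftarrow\varepsilon z_a$, with $z_a$ imported by the same frame, are exactly the former plain imports. This holds in K and T because $z_a$ is fresh, and in K4 because the original has no $\varepsilon$.

**Step 4: a second model.** Change the model of Section 6 by letting $\Box X$ be the set of functions $s:\mathbb A^{\mathbb A}\to X$. A box with arguments $s_1,\dots,s_j$ and body $F$ denotes $\theta\mapsto F(s_1(\theta),\dots,s_j(\theta))$. Put

$$\varepsilon s=s(\mathrm{id}),\qquad(\delta s)(\theta)(\theta')=s(\theta'\circ\theta).$$

Boxes are interpreted pointwise, so $(\mathrm{id}_\Box)$, $(\beta_\Box)$, $(\varepsilon)$, $(\delta)$ and the structural rules hold. The axioms $(\delta\delta)$, $(\varepsilon\delta)$ and $(\delta\varepsilon)$ follow from the monoid laws for composition. So this is a model of $\mathsf N^s_{\mathrm{S4}}$.

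Replace the box clauses for $\uparrow$ and $\downarrow$ by

$$({\uparrow_{\Box\tau}}a)(\theta)=\mathrm{call}_\tau(\Gamma\mapsto\varepsilon\,(\theta a)),\qquad{\downarrow_{\Box\tau}}(s)(\Gamma)=\mathsf{box}[\vec z:=\delta\vec a]\ \big(s(\theta_\Gamma)({\downarrow_\tau})(\vec z)\big).$$

Here $\vec a=\Gamma^\Box$, and $\vec z$ is chosen as before. The map $\theta_\Gamma$ sends $a_i$ to $z_i$ and fixes all other atoms. It is well defined because the $a_i$ are distinct.

In place of (5), we have $\delta({\uparrow}a)(\theta)={\uparrow}(\theta a)$. So a saturated value $\mathsf{box}[\vec z:=\delta\vec a]\,n'$ over $\Gamma$ denotes a function $s$ with $s(\theta_\Gamma)=\|n'\|$. This proves the box case of Lemma 8 for saturated forms. The other cases are unchanged.

**Conclusion.** Suppose $\mathsf N^s_L\vdash[\![M]\!]=[\![N]\!]$, and let $m,n$ be saturated as in Step 2. Then $\|m^\flat\|=\|n^\flat\|$ in the second model. By Step 4, $m^\flat$ and $n^\flat$ coincide. By Step 3, so do $m$ and $n$. Hence $\mathsf V^s_L\vdash M=N$. Computing and comparing these saturated forms decides the theory. ∎

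## 8. Proof of Proposition 3

**(a)** Every equation of the restricted calculus holds in $\mathsf V_{\mathrm K}$. For the converse, repeat the proof of Lemma 6 inside the restricted calculus, with the following changes.

Write $V\approx W$ for a conversion that passes only through restricted values. Take the normal boxes to be $\mathsf{box}[\vec x:=\vec a]\,v$. Let $V\in\mathcal V_{\Box\tau}$ mean that $V\approx\mathsf{box}[\vec x:=\vec a]\,W$ for some $W\in\mathcal V_\tau(\vec x)$.

In Step 1, atoms of box type lie in $\mathcal V$ by $(\mathrm{id}_\Box)$. The same induction shows that each $V\in\mathcal V$ satisfies $V\approx v$ for a normal value $v$.

In Step 2, prove also that $M\gamma\in\mathcal V$ whenever $M$ is a value. Only the box case changes. The body is now a value $U$, and the arguments satisfy $V_i\approx\mathsf{box}[\vec y_i:=\vec a_i]\,W_i$. So $(\beta^v_\Box)$ gives

$$\mathsf{box}[\vec x:=\vec V]\,U\approx\mathsf{box}[\vec y_1:=\vec a_1,\dots,\vec y_k:=\vec a_k]\,(U[\vec W/\vec x]).$$

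The new body lies in $\mathcal V$ by the induction hypothesis.

Thus every restricted term has a normal form of this kind within the restricted calculus. By Lemma 5(a), these normal forms correspond injectively to K-normal forms whose frames have no statements. If two restricted terms are equal in $\mathsf V_{\mathrm K}$, their normal forms therefore coincide by Theorem 1.

**(b)** Interpret the source using the writer monad $PX=\{0,1\}^*\times X$. If $\sigma$ and $\tau$ denote $X$ and $Y$, let $\sigma\to\tau$ denote $X\to PY$, and let $\Box\sigma$ denote $PX$. Terms are evaluated from left to right as usual. A box value denotes the suspended computation that runs its arguments *from right to left* and then runs its body.

The monad laws validate (id), $(\beta_v)$, $(\eta_v)$, (lift) and $(\mathrm{id}_\Box)$. The analogue of (1) runs $\vec z$, $\vec y$, $N$, $\vec w$ and $M$ in that order, with each list reversed. So $(\beta^v_\Box)$ is valid, and so is (merge) when $\Phi$ is empty. Kakutani's equation

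$$\mathsf{box}[x:=\mathsf{box}[y:=Q]N]M=\mathsf{box}[y:=Q]\,((\lambda x.M)N)$$

follows from these instances by (id) and (lift).

Now take $a:\Box p$ and $b:\Box((p\to p)\to p)$, and consider this instance of (merge):

$$\mathsf{box}[w:=a,\ x:=\mathsf{box}[y:=b](yI)]\,w=\mathsf{box}[w:=a,\ y:=b]\,(\mathsf{let}\ x\leftarrow yI\ \mathsf{in}\ w).$$

Let $a$ output $0$. Let $b$ output nothing and return a function that outputs $1$. When run, the left side outputs $10$ and the right side outputs $01$. So the smaller theory does not prove this equation, although the CPS translation validates it.

**(c)** Erasure sends the axioms of $\mathsf N_{\mathrm K}$ to βη-equalities. With Lemma 4, this gives one direction.

For the converse, use the model of $\mathsf N_{\mathrm{S4}}$ in which $\Box X=X$, boxes denote substitution, and $\varepsilon,\delta$ are identities. Every target K-term has the same denotation as its erasure. Add a unary constructor $\mathsf{thunk}$ to the raw expressions, and use the box clauses

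$${\uparrow_{\Box\tau}}a=\mathrm{call}_\tau(\Gamma\mapsto\varepsilon a),\qquad{\downarrow_{\Box\tau}}(d)(\Gamma)=\mathsf{thunk}\big(d({\downarrow_\tau})(\Gamma)\big).$$

By Lemmas 4 and 5(f),

$$|\{B;v\}|=\|\varepsilon\{B;v\}\|=\|\mathsf{let}\ B^\varepsilon\ \mathsf{in}\ v\|.$$

The induction of Lemma 8 now reads a K-normal form $n$ back with each block $\{B;v\}$ replaced, recursively, by $\mathsf{thunk}(\mathsf{let}\ B^\varepsilon\ \mathsf{in}\ v)$. Since $n$ contains no $\varepsilon$, this expression determines $n$. Hence terms whose erased translations are βη-equal have the same normal form. ∎

## References

1. U. Berger and H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. *LICS 1991*, 203–211.
2. G. M. Bierman and V. de Paiva. On an intuitionistic modal logic. *Studia Logica* 65 (2000), 383–416.
3. A. Filinski. Normalization by evaluation for the computational lambda-calculus. *TLCA 2001*.
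4. Y. Kakutani. Calculi for intuitionistic normal modal logic. arXiv:1606.03180 (2016). Japanese version: *Computer Software* 25(1) (2008), 167–179.
5. Y. Kakutani. Call-by-name and call-by-value in normal modal logic. *APLAS 2007*.
6. G. A. Kavvos. The many worlds of modal λ-calculi: I. Curry–Howard for necessity, possibility and time. arXiv:1605.08106 (2016).
7. C. McBride and R. Paterson. Applicative programming with effects. *Journal of Functional Programming* 18 (2008), 1–13.
8. E. Moggi. Computational lambda-calculus and monads. *LICS 1989*, 14–23.
9. R. O'Connor. Functor is to Lens as Applicative is to Biplate: Introducing Multiplate. arXiv:1103.2841 (2011).
10. F. Pfenning and R. Davies. A judgmental reconstruction of modal logic. *Mathematical Structures in Computer Science* 11 (2001), 511–540.
11. A. Sabry and M. Felleisen. Reasoning about programs in continuation-passing style. *Lisp and Symbolic Computation* 6 (1993), 289–360.
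12. N. Valliappan, F. Ruch and C. Tomé Cortiñas. Normalization for Fitch-style modal calculi. *Proceedings of the ACM on Programming Languages* 6, ICFP (2022).
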